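\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbf{E}\,}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finite-gap tori in the infinite Calogero--Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the description of the low-dimensional tori of Calogero--Moser--Sutherland systems to infinitely many particles on the line, with no periodicity assumed. The density of particles is at most $|\sigma(L)|/2\pi$, where $L$ is the Lax operator. For every union $E$ of $s+1$ disjoint intervals, the uniformly recurrent configurations with spectrum $E$ that attain this bound form an explicit torus $\T^{s+1}$. We construct action-angle coordinates and show that the dynamics on these tori is linear. The tori are stable in the spatial mean, for all time, under arbitrary uniformly small perturbations. The known strata for $SU(n)$, for all $n$, arise when the intervals have commensurate lengths.
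\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calogero--Moser--Sutherland (CMS) system of $n$ particles on a circle has the Hamiltonian
\[
\mathcal H=\frac12\sum_{k=1}^n p_k^2+\sum_{k<l}\frac{c^2}{4\sin^2\frac{q_k-q_l}{2}} .
\]
We rescale time so that $c=1$. Unrolling the circle identifies this system with the $2\pi$-periodic sector of the infinite system
\begin{equation}\label{eq:CM}
\dot q_k=p_k,\qquad \dot p_k=2\sum_{l\ne k}\frac1{(q_k-q_l)^3}.
\end{equation}

Liashyk, Ma, Reshetikhin and Sechin \cite{LMRS} described all Liouville tori of the periodic system for $SU(n)$, following work of Ruijsenaars \cite{Ru95} and Feh\'er--Ayadi \cite{FA10}. The eigenvalues of the Lax matrix fill the shifted Weyl chamber $x_{k-1}-x_k\ge1$. Over an $s$-dimensional face lies a stratum $\R_{>0}^s\times\T^s$ with explicit Darboux coordinates. Stratifications of spin systems with finitely many particles were studied afterwards in \cite{CJRX,MZ}.

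In this paper we remove periodicity. Our phase space consists of all configurations with uniformly separated positions and bounded momenta. These are exactly the configurations for which the Lax operator
\begin{equation}\label{eq:L}
L_{kk}=p_k,\qquad L_{kl}=\frac{i}{q_k-q_l}\quad(k\ne l)
\end{equation}
is bounded on $\ell^2$. Section~\ref{sec:system} sets up this phase space and its dynamics.

In Section~\ref{sec:base} we find the replacement for the shifted Weyl chamber. The upper density $\rho^+$ of any configuration satisfies
\begin{equation}\label{eq:bound}
2\pi\rho^+\le|\sigma(L)|,
\end{equation}
where $|\cdot|$ is Lebesgue measure (Theorem~\ref{thm:base}). Every periodic configuration gives equality.

In Section~\ref{sec:tori} we attach a torus $\cT(E)\simeq\T^{s+1}$ of configurations to each set
\begin{equation}\label{eq:E}
E=\bigcup_{j=0}^s[a_j,b_j],\qquad a_0<b_0<a_1<\dots<a_s<b_s .
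\end{equation}
Write $\ell_j=b_j-a_j$ and $m_j=(a_j+b_j)/2$. The particles of the configuration with angles $\theta=(\theta_0,\dots,\theta_s)$ sit at the zeros of
\begin{equation}\label{eq:tau}
\tau(q;\theta)=\det\bigl(\delta_{ij}-e^{i(\theta_i-q\ell_i)}C_{ij}\bigr)_{i,j=0}^s,
\end{equation}
where $C$ is an explicit orthogonal Cauchy matrix determined by $E$ (Theorem~\ref{thm:tori}). These configurations are quasi-periodic. They are periodic only if the $\ell_j$ are commensurate.

Our main result, Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}, is the converse:
\begin{quote}
\emph{The torus $\cT(E)$ is exactly the set of uniformly recurrent configurations with $\sigma(L)\subseteq E$ and $\rho^+=|E|/2\pi$. Every translation-invariant random configuration with spectrum in $E$ and density $|E|/2\pi$ lies on $\cT(E)$ almost surely.}
\end{quote}
The theorem also has an approximate form that needs no recurrence. In Section~\ref{sec:strata} we recover the strata of \cite{LMRS} as the case of integer $\ell_j$.

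In Section~\ref{sec:aa} we compute the symplectic form per unit length for arbitrary fixed $\ell_j$:
\[
\Omega=\frac1{2\pi}\sum_{j=0}^s\dd m_j\wedge\dd\theta_j .
\]
We then show that the multi-time dynamics is linear in $\theta$, and that each torus is stable in the mean under non-periodic, non-decaying perturbations. In particular, this stability holds for every Liouville torus of the CMS system, taken together with its translates.

The finite theory rests on the Kazhdan--Kostant--Sternberg reduction \cite{KKS}, in which a rank-one matrix appears. On the line the corresponding vector $(1,1,\dots)$ is not in $\ell^2$. We use instead the Cayley transform of the positions, which turns a small diagonal perturbation of $L$ into a true rank-one perturbation. Equality in \eqref{eq:bound} forces its spectral shift function to be maximal, and this determines the configuration.

Several special solutions were known before. Ingimarson and Pego \cite{IP} found solitary and spatially periodic traveling waves of \eqref{eq:CM}. For the continuum limit, waves were found by Polychronakos \cite{Po95}, and multi-phase solutions given by Cauchy-type determinants by Abanov, Bettelheim and Wiegmann \cite{ABW}. For thermal states, the exclusion of Lax eigenvalues underlies the hard-rod description of the density of states \cite{Sp24}; see also \cite{BKMC}. Our rigidity theorem is analogous to results of Kotani theory for Jacobi matrices, and the passage from invariant measures to convergence in the mean follows the pattern of \cite{Kr10}. I know of no earlier classification of non-periodic isospectral configurations for \eqref{eq:CM}. Spectra with infinitely many gaps are covered by Theorems~\ref{thm:base} and~\ref{thm:sat}, but we do not classify their configurations.

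\section{The Calogero--Moser system on the line}\label{sec:system}

\subsection{Phase space and Lax operator}

A \emph{configuration} $\omega$ is a family $(q_k,p_k)\in\R^2$, indexed up to a shift by an interval of $\Z$, with $\inf(q_{k+1}-q_k)>0$ and $\sup|p_k|<\infty$. It may be finite or empty. Let $N(J)$ be the number of particles in an interval $J$, and let
\[
\rho^+=\limsup_{|J|\to\infty}N(J)/|J| .
\]
Put $Q=\diag(q_k)$. Inner products are antilinear in the first argument, and $\|\cdot\|_1$ is the trace norm.

By the Montgomery--Vaughan inequality \cite{MV}, the off-diagonal part of $L$ has norm at most $\pi/\inf(q_{k+1}-q_k)$. Thus $L$ is bounded and self-adjoint. Conversely, $\|L\|\le M$ implies $|p_k|\le M$ and $q_{k+1}-q_k\ge1/M$.

Let $\cX_M=\{\omega:\|L\|\le M\}$, with the topology of vague convergence of the measures $\sum_k\delta_{(q_k,p_k)}$. The bound on $L$ can be tested on finitely supported vectors, so $\cX_M$ is compact and metrizable. The translations $S_x\colon q_k\mapsto q_k+x$ act on it continuously. A configuration is \emph{uniformly recurrent} if the closure of its orbit is minimal. Periodic and Bohr almost periodic configurations are examples.

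\begin{lemma}\label{lem:cont}
Let $\omega_n\to\omega$ in $\cX_M$, and let the particles $k_n,l_n$ of $\omega_n$ converge to the particles $k,l$ of $\omega$. Then $h(L_n)_{k_nl_n}\to h(L)_{kl}$ for every continuous $h$. In particular, the condition $\sigma(L)\subseteq F$ is closed for every closed set $F$.
\end{lemma}

\begin{proof}
Let $V\colon\ell^2\to L^2(\R)$ be the isometry sending the $k$-th basis vector to $\sqrt M\,1_{[q_k,q_k+1/M)}$, and define $V_n$ likewise. The columns of $L_n$ converge entrywise and have uniformly small $\ell^2$ tails. Hence $V_nL_nV_n^*\to VLV^*$ on compactly supported functions, and so strongly. The claim follows for polynomials $h$, and then for all $h$ by uniform approximation. For the last statement, take $h$ vanishing on $F$.
\end{proof}

A \emph{stationary law} is a translation-invariant probability measure on some $\cX_M$. We write $\Ex$ for its expectation. If $d_k$ is a bounded quantity attached to the particle $k$ and unchanged by translations, then stationarity gives Campbell's formula
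\begin{equation}\label{eq:campbell}
\Ex\sum_k\chi(q_k)\,d_k=\int_\R\chi\cdot\Ex\sum_{0\le q_k<1}d_k,\qquad\chi\in L^1(\R).
\end{equation}
The \emph{density of states} $\nu$ of the law is defined by
\[
\int f\,\dd\nu=\Ex\sum_{0\le q_k<1}f(L)_{kk}.
\]
Its total mass is the \emph{density} of the law. By Lemma~\ref{lem:cont} and \eqref{eq:campbell}, $\nu$ is continuous under weak convergence of laws on $\cX_M$.

\subsection{Dynamics}

\begin{proposition}\label{prop:flow}
For any initial configuration, \eqref{eq:CM} has a unique global solution with $(q(t)-q(0),p(t))$ continuous in $\ell^\infty\times\ell^\infty$. The operators $L(t)$ are unitarily equivalent.
\end{proposition}

\begin{proof}
The vector field is locally Lipschitz on the open set of uniformly separated configurations, so a local solution exists and is unique. Put
\[
B_{kl}=-i(q_k-q_l)^{-2},\qquad B_{kk}=i\sum_{l\ne k}(q_k-q_l)^{-2}.
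\]
Moser's identity $\dot L=[L,B]$ \cite{Mo75} holds entrywise, by the same computation as for finitely many particles, since all sums converge absolutely. By Schur's test, $B$ is bounded and skew-adjoint, and $L,B$ are $C^1$ in norm. Hence $L(t)=W^*L(0)W$, where $W$ is the unitary solution of $\dot W=WB$, $W(0)=1$. So $\|L\|$ is conserved. It bounds the momenta and the inverse distances, and therefore the solution is global.
\end{proof}

\subsection{Periodic configurations}\label{sec:bloch}

Let $\omega$ have period $2\pi/\kappa$, with $n$ particles in a period, and put $\gamma_k=e^{i\kappa q_k}$. For $0<\vartheta<\kappa$ we have the partial fraction expansion
\[
\sum_{r\in\Z}\frac{e^{i\vartheta(q-2\pi r/\kappa)}}{q-2\pi r/\kappa}=\frac{i\kappa}{1-e^{-i\kappa q}} .
\]
Consider the Bloch vectors $e^{-i\vartheta q_k}f_k$ with $f_{k+n}=f_k$. On them $L$ acts by the $n\times n$ matrix with diagonal entries $p_k+\vartheta-\kappa/2$ and off-diagonal entries $-\kappa/(1-\gamma_k^{-1}\gamma_l)$. The transpose of this matrix is $\gamma^{-1}x\gamma+\vartheta-\kappa/2$, where $\gamma=\diag(\gamma_k)$ and
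\[
x_{kk}=p_k,\qquad x_{kl}=\frac{\kappa}{1-\gamma_k^{-1}\gamma_l}.
\]
For $\kappa=1$, $x$ is the CMS Lax matrix of \cite{LMRS}. If $x_1\ge\dots\ge x_n$ are the eigenvalues of $x$, then
\begin{equation}\label{eq:bloch}
\sigma(L)=\bigcup_{k=1}^n\Bigl[x_k-\frac\kappa2,\ x_k+\frac\kappa2\Bigr].
\end{equation}

\section{Base of the spectral projection and its finite-gap fibers}

\subsection{Base of the spectral projection}\label{sec:base}

We need the following classical fact, due to Aronszajn--Donoghue and Krein; see \cite[Chapter~11]{Si05}.

\begin{lemma}\label{lem:ssf}
The formula
\begin{equation}\label{eq:exp}
1+\int\frac{\dd\mu(t)}{t-\lambda}=\exp\int\frac{\xi(t)\,\dd t}{t-\lambda},\qquad\operatorname{Im}\lambda>0,
\end{equation}
is a bijection between compactly supported finite positive measures $\mu$ and compactly supported measurable functions $0\le\xi\le1$. If $\mu$ is the spectral measure of a vector $w$ for a bounded self-adjoint operator $A$, then $\Tr\bigl(h(A+ww^*)-h(A)\bigr)=\int h'\xi$ for every polynomial $h$.
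\end{lemma}

For $z=x+iv$ with $v>0$, define
\[
w_k=\frac{\sqrt{2v}}{q_k-z},\qquad P=\diag\bigl(|w_k|^2\bigr)=\diag\Bigl(\frac{2v}{(q_k-x)^2+v^2}\Bigr).
\]
Then $w\in\ell^2$, $\Tr P=\|w\|^2$ and $0\le P\le2/v$. Let $\xi_z$ be the function that Lemma~\ref{lem:ssf} attaches to $L$ and $w$.

\begin{proposition}\label{prop:key}
For every continuous function $f$,
\begin{equation}\label{eq:key}
\int f\,\xi_z=\int_0^1\Tr\bigl(P\,f(L+tP)\bigr)\,\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the diagonal unitary operator with entries $\Gamma_k=(q_k-\bar z)/(q_k-z)$. Then $\Gamma_k\overline{\Gamma_l}-1=-i(q_k-q_l)w_k\overline{w_l}$. Substituting this in \eqref{eq:L} gives
\begin{equation}\label{eq:cayley}
\Gamma(L+P)\Gamma^*=L+ww^* .
\end{equation}
For a polynomial $h$, the operators $h(L+ww^*)-h(L)$ and $h(L+P)-h(L)$ are of trace class. By \eqref{eq:cayley} they have the same diagonal entries, and hence the same trace. The first trace is $\int h'\xi_z$. The second is $\int_0^1\Tr(Ph'(L+tP))\,\dd t$. This proves \eqref{eq:key} for polynomials, and the general case follows by approximation.
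\end{proof}

\begin{theorem}\label{thm:base}
\begin{enumerate}
\item[(a)] For every configuration, every $x\in\R$ and every $v>0$,
\begin{equation}\label{eq:poisson}
\sum_k\frac{2v}{(q_k-x)^2+v^2}\le\bigl|\sigma(L)+[0,2/v]\bigr| .
\end{equation}
Consequently $2\pi\rho^+\le|\sigma(L)|$.
\item[(b)] For every stationary law, $\Ex\xi_{iv}\,\dd\lambda\to2\pi\nu$ weakly as $v\to\infty$. Consequently $2\pi\nu\le\dd\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $0\le t\le1$, the spectrum of $L+tP$ lies in $\sigma(L)+[0,2/v]$. By \eqref{eq:key}, $\xi_z$ vanishes outside this set and $\int\xi_z=\Tr P$. Since $\xi_z\le1$, we get \eqref{eq:poisson}.

Integrate \eqref{eq:poisson} in $x$ over the $Kv$-neighborhood of an interval $J$. This gives
\[
4\arctan K\cdot N(J)\le(|J|+2Kv)\,\bigl|\sigma(L)+[0,2/v]\bigr| .
\]
Divide by $|J|$, and let $|J|$, then $K$, then $v$ tend to infinity.

(b) For $v\ge1$ we have $\Tr P\le2M+2$ by (a). For a polynomial $f$, formula \eqref{eq:key} then gives $\int f\xi_{iv}=\Tr(Pf(L))+O(1/v)$, uniformly on $\cX_M$. By \eqref{eq:campbell}, $\Ex\Tr(Pf(L))=2\pi\int f\,\dd\nu$.
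\end{proof}

\subsection{Description of the tori}\label{sec:tori}

Fix $E$ as in \eqref{eq:E}, and call $I_j=[a_j,b_j]$ its \emph{bands}. We write $a,b,\ell,\theta$ also for the diagonal matrices with entries $a_j,b_j,\ell_j,\theta_j$. Define positive numbers $\psi_j,\phi_j$ and a matrix $C$ by
\begin{equation}\label{eq:C}
\psi_j^2=\frac{\prod_i(b_i-a_j)}{\prod_{i\ne j}(a_i-a_j)},\qquad
\phi_j^2=\frac{\prod_i(b_j-a_i)}{\prod_{i\ne j}(b_j-b_i)},\qquad
C_{ij}=\frac{\phi_i\psi_j}{b_i-a_j}.
\end{equation}
The first two expressions are positive because the endpoints interlace. The next lemma is the linear algebra behind the parametrization in \cite{LMRS}, with real band lengths allowed.

\begin{lemma}\label{lem:cauchy}
The matrix $C$ is orthogonal. A unitary matrix $U$ and a vector $\psi'$ with positive entries satisfy $U^*bU=a+\psi'\psi'^*$ if and only if $\psi'=\psi$ and $U=e^{i\theta}C$ for some $\theta\in\T^{s+1}$.
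\end{lemma}

\begin{proof}
We have
\[
\frac{\det(a+\psi'\psi'^*-\lambda)}{\det(a-\lambda)}=1+\sum_j\frac{\psi_j'^2}{a_j-\lambda}.
\]
Comparing residues, we see that this equals $\Delta(\lambda)=\prod_j(b_j-\lambda)/(a_j-\lambda)$ exactly when $\psi'=\psi$. In that case $(b_i-a)^{-1}\psi$ is an eigenvector of $a+\psi\psi^*$ with eigenvalue $b_i$. Its squared norm is $\Delta'(b_i)=\phi_i^{-2}$. So the rows of $C$ are orthonormal eigenvectors. Any other solution $U$ differs from $C$ by a unitary left factor that commutes with $b$, and this factor is diagonal.
\end{proof}

For $F\in\bigoplus_jH^1(I_j)$, put $F(a)=(F(a_j))_j$ and $F(b)=(F(b_j))_j$. Let $\lambda$ denote multiplication by the independent variable. Integration by parts gives
\begin{align}
i\bigl(\langle F,-iG'\rangle-\langle-iF',G\rangle\bigr)&=\langle F(b),G(b)\rangle-\langle F(a),G(a)\rangle,\label{eq:green0}\\
i\bigl(\langle F,-i\lambda G'\rangle-\langle-iF',\lambda G\rangle\bigr)&=\langle F(b),bG(b)\rangle-\langle F(a),aG(a)\rangle-\langle F,G\rangle.\label{eq:green1}
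\end{align}
Both formulas also hold for vector-valued functions.

\begin{definition}
For $\theta\in\T^{s+1}$, let $Q_\theta$ be the operator $-i\,\dd/\dd\lambda$ on $L^2(E)$ with the boundary condition $F(b)=e^{i\theta}CF(a)$. It is self-adjoint and has compact resolvent. Let $q_k$ be its eigenvalues and $F_k$ its orthonormal eigenfunctions. Put
\[
p_k=\langle F_k,\lambda F_k\rangle=\sum_{j=0}^s\ell_jm_j|F_k(a_j)|^2,\qquad
\omega_\theta=(q_k,p_k)_k,\qquad\cT(E)=\{\omega_\theta\}.
\]
\end{definition}

\begin{theorem}\label{thm:tori}
\begin{enumerate}
\item[(a)] The eigenvalues $q_k$ are simple and $\omega_\theta$ is a configuration. Its pair $(Q,L)$ is unitarily equivalent to $(Q_\theta,\lambda)$. In particular $\sigma(L)=E$.
\item[(b)] For every bounded interval $J$, $\bigl|N(J)-|E||J|/2\pi\bigr|\le2(s+1)$.
\item[(c)] The $q_k$ are the zeros of \eqref{eq:tau}, and these zeros are simple. Locally, $q_k$ and $p_k$ are real analytic in $(\ell,m,\theta)$.
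\item[(d)] The map $\theta\mapsto\omega_\theta$ is a homeomorphism $\T^{s+1}\to\cT(E)$, and $S_x\omega_\theta=\omega_{\theta+x\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F,G$ be eigenfunctions with eigenvalues $q,q'$. By \eqref{eq:green1} and Lemma~\ref{lem:cauchy},
\[
i(q'-q)\langle F,\lambda G\rangle=\langle F(a),\psi\rangle\langle\psi,G(a)\rangle-\langle F,G\rangle .
\]
Taking $G=F$ gives $\|F\|^2=|\langle\psi,F(a)\rangle|^2$. So the functional $F\mapsto\langle\psi,F(a)\rangle$ is injective on each eigenspace, and the eigenvalues are simple. Choose the phases so that $\langle\psi,F_k(a)\rangle=1$. Then $\langle F_k,\lambda F_l\rangle=i/(q_k-q_l)$ for $k\ne l$. Thus \eqref{eq:L} is the matrix of $\lambda$ in the basis $(F_k)$. Since $\lambda$ is bounded, $\omega_\theta$ is a configuration.

(b) Compare $Q_\theta$ with the operator defined by $F(b)=F(a)$, whose eigenvalues are the progressions $2\pi\Z/\ell_j$. Both extend one symmetric operator with deficiency indices $(s+1,s+1)$. Hence their numbers of eigenvalues in $J$ differ by at most $s+1$ \cite[Section~9.3]{BS}. Each progression has $\ell_j|J|/2\pi$ points in $J$, up to an error of at most $1$.

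(c) An eigenfunction has the form $A_je^{iq(\lambda-a_j)}$ on $I_j$, where $e^{i(\theta-q\ell)}CA=A$. So the complex zeros of $\tau$ are exactly the $q_k$. By (a), $1$ is a simple eigenvalue of this unitary matrix at $q=q_k$. The derivative of this eigenvalue in $q$ is $-i\langle A,\ell A\rangle/\|A\|^2\ne0$, so the zero is simple. Analyticity follows from the implicit function theorem.

(d) The equation for $A$ involves only $\theta-q\ell$, which gives the formula for $S_x$. Continuity follows from (c) and Hurwitz's theorem.

Suppose that $\omega_\theta=\omega_{\theta'}$. By (a), the unitary map $F_k\mapsto F_k^{\theta'}$ between the two normalized eigenbases commutes with $\lambda$, so it is multiplication by a unimodular function. It preserves multiples of $e^{iq_k\lambda}$ on each band, so this function is a constant $d_j$ on $I_j$. The map carries the domain of $Q_\theta$ to that of $Q_{\theta'}$. Hence $e^{i\theta'}C=d\,e^{i\theta}Cd^{-1}$ with $d=\diag(d_j)$. Since $C_{jj}\ne0$, we get $\theta'=\theta$.
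\end{proof}

By (d), $\omega_\theta$ is periodic exactly when the $\ell_j$ are commensurate. Zero sets of functions such as \eqref{eq:tau} are Fourier quasicrystals, by the work of Kurasov and Sarnak \cite{KS}. We will not use this fact.

\begin{corollary}\label{cor:base}
The densities of states of stationary laws are exactly the measures $\xi\,\dd\lambda/2\pi$, where $\xi$ has compact support and $0\le\xi\le1$. Every stationary law on $\cT(E)$ has $\xi=1_E$.
\end{corollary}

\begin{proof}
The bound on $\xi$ is Theorem~\ref{thm:base}(b). For a law on $\cT(E)$, such as the Haar measure, $\xi$ is supported in $E$ and $\int\xi=|E|$ by Theorem~\ref{thm:tori}. Hence $\xi=1_E$. Any admissible $\xi$ is a weak limit of functions $1_{E_n}$, with $E_n$ as in \eqref{eq:E} and uniformly bounded. A weak limit point of the Haar measures on $\cT(E_n)$ has the required density of states.
\end{proof}

\subsection{Rigidity of the tori}\label{sec:rigid}

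We first show that saturation of the bound $2\pi\nu\le\dd\lambda$ forces a local form of the canonical commutation relation. No assumption on the shape of the spectrum is needed for this.

\begin{theorem}\label{thm:sat}
Suppose that a stationary law satisfies $2\pi\nu=\dd\lambda$ on an open set $O$. Then, almost surely,
\begin{equation}\label{eq:ccr}
(q_k-q_l)\,h(L)_{kl}+i\,h'(L)_{kl}=0\qquad\text{for all }k,l\text{ and all }h\in C_c^\infty(O).
\end{equation}
\end{theorem}

\begin{proof}
Take $z=iv$ with $v\ge1$, so that $\|w\|^2=\Tr P\le2M+2$. All limits below are as $v\to\infty$. Fix $h\in C_c^\infty(O)$, and a real function $\chi\in C_c(O)$ equal to $1$ near the support of $h$.

\emph{Step 1: the vectors $w$ and $\bar w$ have little spectral weight in $O$.} We claim that
\begin{equation}\label{eq:small}
\Ex\|\chi(L)w\|^2\to0,\qquad\Ex\|\chi(L)\bar w\|^2\to0 .
\end{equation}
Let $\mathcal K$ be the weak-$*$ compact set of functions $0\le\xi\le1$ supported in $[-M,M+2]$. It contains $\xi_{iv}$. For $\xi\in\mathcal K$, the measure $\mu_\xi$ of \eqref{eq:exp} is supported in the same interval, and its moments are polynomials in the moments of $\xi$. Hence
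\[
\Phi(\xi)=\int\chi^2\,\dd\mu_\xi,\qquad\Psi(\xi)=\int_O(1-\xi)
\]
are continuous nonnegative functions on $\mathcal K$.

Suppose that $\Psi(\xi)=0$, and let $(\alpha,\beta)$ be a component of $O$. The right side of \eqref{eq:exp} is then $(\beta-\lambda)/(\alpha-\lambda)$ times a function that is analytic and real on $(\alpha,\beta)$. So $\mu_\xi(O)=0$ and $\Phi(\xi)=0$. By compactness, for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $\Phi\le\varepsilon+C_\varepsilon\Psi$ on $\mathcal K$.

The functions $\Ex\xi_{iv}$ are bounded by $1$, so the convergence in Theorem~\ref{thm:base}(b) can be tested on $1_O$. This gives $\Ex\Psi(\xi_{iv})\to0$. Since $\Phi(\xi_{iv})=\|\chi(L)w\|^2$, the first limit in \eqref{eq:small} follows.

The substitution $p_k\mapsto-p_k$ replaces $L$ by $-\overline L$, where the bar is entrywise conjugation. It gives a stationary law that saturates the bound on $-O$. The first limit for that law is the second limit for the original one.

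\emph{Step 2: a commutator is small in trace norm.} Put $R=(Q-z)^{-1}$ and $Y=2vR^2$, so that $|Y_{kk}|=P_{kk}$. From \eqref{eq:L},
\begin{equation}\label{eq:comm}
2v\,[R,L]=-i\,w\bar w^*+iY .
\end{equation}
Since $\|R\|\le1/v$, this gives
\begin{equation}\label{eq:LY}
\|[L,Y]\|_1\le2\|R\|\cdot\|2v[R,L]\|_1\le4\Tr P/v .
\end{equation}

Write $h(\lambda)=\int\hat h(t)e^{it\lambda}\,\dd t$, and consider the double operator integral
\[
\cD(X)=i\int\hat h(t)\int_0^te^{iuL}Xe^{i(t-u)L}\,\dd u\,\dd t .
\]
The map $\cD$ is bounded on the trace class, with a bound depending only on $h$. It commutes with left and right multiplication by functions of $L$. Duhamel's formula gives $[R,h(L)]=\cD([R,L])$.

We have $\|e^{iuL}Y-Ye^{iuL}\|_1\le|u|\,\|[L,Y]\|_1$. Together with \eqref{eq:LY}, this gives
\[
\|\cD(Y)-Yh'(L)\|_1=O(1/v).
\]

On Hilbert--Schmidt operators, left and right multiplication by $L$ are commuting self-adjoint operators. The map $\cD$ is the function $(h(\lambda)-h(\lambda'))/(\lambda-\lambda')$ of this pair. This function vanishes when both arguments lie in the support of $1-\chi$. Therefore $\cD\bigl((1-\chi(L))X(1-\chi(L))\bigr)=0$ for every such operator $X$, and
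\[
\|\cD(w\bar w^*)\|_1\le C_h\|w\|\bigl(\|\chi(L)w\|+\|\chi(L)\bar w\|\bigr).
\]
Now apply $\cD$ to \eqref{eq:comm} and use \eqref{eq:small}. We obtain
\begin{equation}\label{eq:Z}
\Ex\|Z\|_1\to0,\qquad\text{where }Z=2v[R,h(L)]-iYh'(L).
\end{equation}

\emph{Step 3: passage to matrix entries.} Let $d_{kl}$ be the left side of \eqref{eq:ccr}. We have
\[
Z_{kl}=-Y_{kk}\Bigl((q_k-q_l)\,\frac{q_k-z}{q_l-z}\,h(L)_{kl}+i\,h'(L)_{kl}\Bigr).
\]
Fix $r>0$. If $|q_k-q_l|\le r$, the fraction differs from $1$ by at most $r/v$, so
\[
P_{kk}|d_{kl}|\le|Z_{kl}|+P_{kk}\,r^2\|h\|_\infty/v .
\]
Such pairs $(k,l)$ lie on at most $2Mr+1$ diagonals. Along each diagonal, $\sum|Z_{kl}|\le\|Z\|_1$. By \eqref{eq:campbell} and \eqref{eq:Z},
\[
2\pi\,\Ex\sum_{0\le q_k<1}\ \sum_{|q_l-q_k|\le r}|d_{kl}|
=\Ex\sum_kP_{kk}\sum_{|q_l-q_k|\le r}|d_{kl}|\longrightarrow0 .
\]
The left side does not depend on $v$, so it is zero. By stationarity, almost surely $d_{kl}=0$ for all $k,l$. It remains to let $h$ run through a countable subset of $C_c^\infty(O)$ that is dense in the $C^1$ norm.
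\end{proof}

The next statement is deterministic. We let $\cT(\varnothing)$ consist of the empty configuration.

\begin{proposition}\label{prop:inverse}
Let $\omega$ be a configuration with $\sigma(L)\subseteq E$. Suppose that no endpoint of a band is an eigenvalue of $L$, and that \eqref{eq:ccr} holds with $O$ the interior of $E$. Then $\omega\in\cT(E')$, where $E'$ is a union of bands of $E$.
\end{proposition}

\begin{proof}
We may assume that $\omega$ is not empty. Define measures $\mu_{kl}$ by $\int h\,\dd\mu_{kl}=h(L)_{kl}$. Inside a band, \eqref{eq:ccr} is the distributional equation $\mu_{kl}'=-i(q_k-q_l)\mu_{kl}$. There are no atoms at the endpoints, so
\[
\mu_{kl}=G^j_{kl}\,e^{-i(q_k-q_l)\lambda}\,\dd\lambda\quad\text{on }I_j
\]
for some constants $G^j_{kl}$. The matrix $G^j$ is positive semidefinite. Write $G^j_{kl}=\langle u_{jk},u_{jl}\rangle$, where the vectors $u_{jk}$ span a dense subspace of a Hilbert space $N_j$.

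Put $\mathcal L=\bigoplus_jL^2(I_j;N_j)$, and let $F_k(\lambda)=e^{iq_k\lambda}u_{jk}$ on $I_j$. Then $\langle F_k,h(\lambda)F_l\rangle=h(L)_{kl}$ for all bounded Borel $h$. So the $F_k$ define an isometry $V\colon\ell^2\to\mathcal L$ with $V^*h(\lambda)V=h(L)$. Taking $h=\lambda$ and $h=\lambda^2$ shows that $\lambda V=VL$. The range of $V$ therefore contains all $h(\lambda)F_k$, and these span a dense subspace. Hence $(F_k)$ is an orthonormal basis of $\mathcal L$.

We claim that the vectors $F_k(a)$ span a dense subspace of $N=\bigoplus_jN_j$. Let $u\in N$ be orthogonal to all of them. Choose a smooth $G\in\mathcal L$ with $G(a)=u$ and $G(b)=0$. By \eqref{eq:green0}, $\langle F_k,-iG'\rangle=q_k\langle F_k,G\rangle$ for all $k$. Thus
\[
\langle G,-iG'\rangle=\sum_kq_k|\langle F_k,G\rangle|^2
\]
is real. Now \eqref{eq:green0} with $F=G$ gives $u=0$. The same argument applies to the vectors $F_k(b)$.

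By \eqref{eq:green0}, $\langle F_k(b),F_l(b)\rangle=\langle F_k(a),F_l(a)\rangle$. So there is a unitary operator $U$ on $N$ with $F_k(b)=UF_k(a)$ for all $k$. By \eqref{eq:L}, $i(q_l-q_k)L_{kl}=1-\delta_{kl}$. Hence \eqref{eq:green1} becomes
\[
\langle F_k(a),(U^*bU-a)F_l(a)\rangle=1\qquad\text{for all }k,l.
\]
It follows that $\psi'=(U^*bU-a)F_l(a)$ does not depend on $l$, that $\langle\psi',F_l(a)\rangle=1$, and that $U^*bU=a+\psi'\psi'^*$.

A nonzero vector in $N_j$ orthogonal to $\psi'$ would be an eigenvector of $U^*bU$ with eigenvalue $a_j$. This is impossible, because $a_j$ is not one of the $b_i$. So each $N_j$ is either zero, or one-dimensional and spanned by the $j$-th component of $\psi'$.

Let $E'$ be the union of the bands with $N_j\ne0$. Identify these $N_j$ with $\mathbb C$ so that $\psi'_j>0$. Lemma~\ref{lem:cauchy}, applied to $E'$, gives $U=e^{i\theta}C$. Thus $(F_k)$ is an orthonormal eigenbasis of $Q_\theta$, with eigenvalues $q_k$ and with $p_k=\langle F_k,\lambda F_k\rangle$. That is, $\omega=\omega_\theta$.
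\end{proof}

From now on, fix $M\ge1+\max_E|\lambda|$ and a metric on $\cX_M$.

\begin{theorem}\label{thm:rigid}
Let $E$ be any set of the form \eqref{eq:E}.
\begin{enumerate}
\item[(a)] A stationary law with $\sigma(L)\subseteq E$ almost surely has density at most $|E|/2\pi$. Equality holds if and only if the law is concentrated on $\cT(E)$.
\item[(b)] For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If a configuration $\omega$ and an interval $J$ satisfy
\[
\sigma(L)\subseteq E+[-\delta,\delta],\qquad|J|\ge\frac1\delta,\qquad\frac{N(J)}{|J|}\ge\frac{|E|}{2\pi}-\delta,
\]
then
\[
\frac1{|J|}\int_J\dist\bigl(S_{-x}\omega,\cT(E)\bigr)\,\dd x\le\varepsilon .
\]
\item[(c)] The torus $\cT(E)$ is the set of all uniformly recurrent configurations with $\sigma(L)\subseteq E$ and $\rho^+=|E|/2\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The measure $\nu$ is supported in $E$, and $2\pi\nu\le\dd\lambda$. This gives the bound. Laws on $\cT(E)$ attain it by Corollary~\ref{cor:base}.

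Conversely, equality means that $2\pi\nu=1_E\,\dd\lambda$. Then $\nu$ has no atoms, so almost surely no endpoint of a band is an eigenvalue of $L$. By Theorem~\ref{thm:sat} and Proposition~\ref{prop:inverse}, almost surely $\omega\in\cT(E')$ for a union of bands $E'=E'(\omega)$. By Theorem~\ref{thm:tori}(b), the density of the law is $\Ex|E'|/2\pi$. Hence $E'=E$ almost surely.

(b) Suppose that the statement fails for some $\varepsilon$. Choose counterexamples $(\omega_n,J_n)$ with $\delta_n\to0$. Consider the law of $S_{-x}\omega_n$ for $x$ uniformly distributed in $J_n$. A subsequence of these laws converges weakly, and the limit is stationary because $|J_n|\to\infty$.

By Lemma~\ref{lem:cont}, the limit has $\sigma(L)\subseteq E$ almost surely. Testing against $\sum_k\chi(q_k)$ with $\chi\in C_c(\R)$ shows that its density is at least $|E|/2\pi$. By (a) it is concentrated on $\cT(E)$. But the mean of the continuous function $\dist(\cdot,\cT(E))$ is at least $\varepsilon$, a contradiction.

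(c) Points of $\cT(E)$ have these properties by Theorem~\ref{thm:tori}, since every orbit closure of a linear flow on a torus is minimal. Conversely, let $\omega$ have these properties. By (b), its orbit closure meets the compact invariant set $\cT(E)$. By minimality it is contained in $\cT(E)$.
\end{proof}

\begin{remark}
If the $\ell_j$ are rationally independent, the law in (a) is unique: it is the Haar measure on $\cT(E)$.

The average in (b) and the recurrence in (c) cannot be dropped. For $s=0$, the torus $\cT(E)$ consists of lattices with spacing $2\pi/\ell_0$ and common momentum $m_0$. Deleting one particle replaces $L$ by a compression. This keeps the spectrum inside $E$ and does not change $\rho^+$.
\end{remark}

\subsection{The CMS strata}\label{sec:strata}

Let $\omega$ be $2\pi$-periodic, with $n$ particles in a period. By \eqref{eq:bound}, the $n$ unit intervals in \eqref{eq:bloch} cover a set of measure at least $n$. So they do not overlap, which is the chamber condition $x_{k-1}-x_k\ge1$. Moreover \eqref{eq:bound} is an equality, and Theorem~\ref{thm:rigid}(c) gives $\omega\in\cT(\sigma(L))$.

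Suppose that the chamber inequalities are strict exactly for $k\in\{j_1<\dots<j_s\}$. Then the intervals merge into $s+1$ bands. From top to bottom, their lengths are $j_1-1,\ j_2-j_1,\ \dots,\ n+1-j_s$. Conversely, if all $\ell_j$ are integers, every point of $\cT(E)$ is $2\pi$-periodic by Theorem~\ref{thm:tori}(d). Thus the strata of \cite{LMRS}, with the center of mass restored, are the families of tori with integer band lengths.

Theorem~\ref{thm:rigid}(c) also gives new information about these strata. A uniformly recurrent configuration with the same spectrum and density as a CMS state must itself be $2\pi$-periodic.

\section{Action-angle variables on the strata}\label{sec:aa}

\subsection{Natural coordinates}

For $\ell\in\R_{>0}^{s+1}$, let $\mathcal S_\ell$ be the union of the tori $\cT(E)$ over all $E$ with these band lengths. It has coordinates $(m,\theta)$, subject to the positivity of the gaps $y_j=a_j-b_{j-1}$, $j=1,\dots,s$. Hence
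\[
\mathcal S_\ell\simeq\R\times\R_{>0}^s\times\T^{s+1}.
\]
In what follows, $\dd$ acts on $(m,\theta)$ with $\ell$ fixed.

\subsection{Symplectic form on $\mathcal S_\ell$}

\begin{theorem}\label{thm:omega}
At every point of $\mathcal S_\ell$,
\begin{equation}\label{eq:omega}
\Omega:=\lim_{r\to\infty}\frac1{2r}\sum_{|q_k|\le r}\dd p_k\wedge\dd q_k=\frac1{2\pi}\sum_{j=0}^s\dd m_j\wedge\dd\theta_j .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Commensurate lengths.} Here we repeat the computation of \cite{LMRS} in our coordinates. Let all $\ell_j$ be multiples of $\kappa$. Cut $E$ into $n$ cells $[u_t,u_t+\kappa]$, and put $u=\diag(u_1,\dots,u_n)$.

The boundary condition and continuity inside the bands read $(F(u_t+\kappa))_t=g\,(F(u_t))_t$. The matrix $g$ factors as $g=\alpha H$, with $H$ real orthogonal and $\alpha$ diagonal. The entry of $\alpha$ is $e^{i\theta_j}$ at the last cell of $I_j$, and $1$ elsewhere. Since $\dd H\,H^{-1}$ is antisymmetric,
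\begin{equation}\label{eq:pot1}
\Tr(u\,\dd g\,g^{-1})=i\sum_j(b_j-\kappa)\,\dd\theta_j .
\end{equation}

Take the $n$ particles of one period $2\pi/\kappa$. The vectors $\sqrt\kappa\,(F_k(u_t))_t$ are unit eigenvectors of $g$ with distinct eigenvalues $\gamma_k=e^{i\kappa q_k}$. They are the columns of a unitary matrix $W$, and $g=W\gamma W^*$. Put $X=W^*uW$. Then $X_{kk}=p_k-\kappa/2$.

Let $\tilde\psi$ have the entry $\psi_j$ at the first cell of $I_j$ and zeros elsewhere, and let $\mathbf 1=(1,\dots,1)^T$. Lemma~\ref{lem:cauchy} gives $g^*(u+\kappa)g=u+\tilde\psi\tilde\psi^*$. The normalization $\langle\psi,F_k(a)\rangle=1$ gives $W^*\tilde\psi=\sqrt\kappa\,\mathbf 1$. Hence
\[
X-\gamma^{-1}X\gamma=\kappa(1-\mathbf 1\mathbf 1^*).
\]
With $\eta=W^*\dd W$, we obtain
\begin{equation}\label{eq:pot2}
\Tr(u\,\dd g\,g^{-1})=i\kappa\sum_kX_{kk}\,\dd q_k+\kappa\Tr\eta-\kappa\,\mathbf 1^*\eta\mathbf 1 .
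\end{equation}
The forms $\Tr\eta=\dd\log\det W$ and $\kappa\,\mathbf 1^*\eta\mathbf 1=\frac12\dd\|\psi\|^2$ are closed. Differentiating \eqref{eq:pot1} and \eqref{eq:pot2} gives
\[
\kappa\sum_{k=1}^n\dd p_k\wedge\dd q_k=\sum_j\dd m_j\wedge\dd\theta_j .
\]
Dividing by the period gives \eqref{eq:omega}.

\emph{Arbitrary lengths.} Choose $\chi\in C_c(\R)$ with $\int\chi=1$, and put
\[
G(\ell,m,\theta)=\sum_k\chi(q_k)\,\dd p_k\wedge\dd q_k .
\]
By Theorem~\ref{thm:tori}(c), the coefficients of $G$ are continuous in all variables. For fixed $\ell$ and $m$, the coefficients of $\dd p_k\wedge\dd q_k$ are bounded uniformly in $k$. Indeed, by Theorem~\ref{thm:tori}(d) they are values of continuous functions on the compact set $\{\theta:\tau(0;\theta)=0\}$.

The limit in \eqref{eq:omega} is therefore the mean of $G(\ell,m,\theta-x\ell)$ over $x\in\R$. By Weyl's theorem this mean exists and is continuous in $\theta$. Its Fourier coefficient with index $\mathbf n\in\Z^{s+1}$ is $\hat G_{\mathbf n}(\ell,m)$ if $\mathbf n\cdot\ell=0$, and zero otherwise.

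For rational $\ell$, the first part shows that $\hat G_0$ is the right side of \eqref{eq:omega}. It also shows that $\hat G_{\mathbf n}=0$ whenever $\mathbf n\ne0$ and $\mathbf n\cdot\ell=0$. Rational points are dense in $\R^{s+1}$ and in each hyperplane $\mathbf n\cdot\ell=0$. By continuity, both statements hold for all $\ell$.
\end{proof}

Put $\varphi_j=\theta_j+\dots+\theta_s$. Then
\[
2\pi\Omega=\dd m_0\wedge\dd\varphi_0+\sum_{j=1}^s\dd y_j\wedge\dd\varphi_j .
\]
Imposing $\sum_j\ell_jm_j=0$ and fixing $\varphi_0$ leaves $\R_{>0}^s\times\T^s$, with action-angle variables $(y_j,\varphi_j)$. For integer $\ell_j$ we have $\sum_{k=1}^np_k=\sum_j\ell_jm_j$ and $\prod_k\gamma_k=\det g=\pm e^{i\varphi_0}$. So these are the $SU(n)$ constraints, and we recover the Darboux form of \cite{LMRS}, where the opposite sign convention is used.

\subsection{The multi-time dynamics}

For finitely many particles, the flows of the Hamiltonians $\Tr L^n/n$ are given by the projection method \cite{OP}: one diagonalizes $Q+\sum_nt_nL^{n-1}$. We use the same formula to define the higher flows on $\cT(E)$.

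\begin{theorem}\label{thm:dyn}
Let $(Q,L)$ be the pair of $\omega_\theta$, and let only finitely many $t_n$ be nonzero. Then $(Q+\sum_nt_nL^{n-1},L)$ is unitarily equivalent to the pair of $\omega_{\theta(\mathbf t)}$, where
\begin{equation}\label{eq:linear}
\theta_j(\mathbf t)=\theta_j+\sum_{n\ge1}t_n\,\frac{b_j^n-a_j^n}{n}.
\end{equation}
In particular, $\theta_j(t)=\theta_j+t\,\ell_jm_j$ gives a quasi-periodic solution of \eqref{eq:CM}.
\end{theorem}

\begin{proof}
Put $f(\lambda)=\sum_nt_n\lambda^n/n$. Multiplication by $e^{i(f(\lambda)-f(a_j))}$ on each $I_j$ is unitary and commutes with $\lambda$. It carries $Q_\theta+f'(\lambda)$ to $-i\,\dd/\dd\lambda$, and it multiplies the $j$-th boundary condition by $e^{i(f(b_j)-f(a_j))}$. This proves \eqref{eq:linear}.

For $f'=t\lambda$, the positions $q_k(t)$ are the eigenvalues of $Q_\theta+t\lambda$. They are simple for all $t$ by Theorem~\ref{thm:tori}(a). The first- and second-order formulas for a bounded perturbation of a simple eigenvalue give
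\[
\dot q_k=L_{kk}=p_k,\qquad\ddot q_k=2\sum_{l\ne k}\frac{|L_{kl}|^2}{q_k-q_l}=2\sum_{l\ne k}\frac1{(q_k-q_l)^3}.\qedhere
\]
\end{proof}

By Corollary~\ref{cor:base}, the mean of $\Tr L^n/n$ per unit length on $\cT(E)$ is
\[
h_n=\frac1{2\pi n}\int_E\lambda^n\,\dd\lambda .
\]
Formula \eqref{eq:linear} says that $\partial\theta_j/\partial t_n=2\pi\,\partial h_n/\partial m_j$. So these are the Hamiltonian flows of the $h_n$ for the form \eqref{eq:omega}.

\subsection{Stability of the tori}

\begin{theorem}\label{thm:stab}
For every $E$ and every $\varepsilon>0$ there is $\delta'>0$ with the following property. Let $(q_k^0,p_k^0)\in\cT(E)$, and let $\omega(t)$ be any solution of \eqref{eq:CM} with
\[
\sup_k\bigl(|q_k(0)-q_k^0|+|p_k(0)-p_k^0|\bigr)\le\delta'.
\]
Then, for all $t\in\R$,
\[
\limsup_{|J|\to\infty}\frac1{|J|}\int_J\dist\bigl(S_{-x}\omega(t),\cT(E)\bigr)\,\dd x\le\varepsilon .
\]
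\end{theorem}

\begin{proof}
For small $\delta'$, the entries of $L(0)-L^0$ are $O\bigl(\delta'/(1+|k-l|^2)\bigr)$. Schur's test gives $\|L(0)-L^0\|\le K\delta'$, where $K$ depends only on $E$. By Proposition~\ref{prop:flow}, $\sigma(L(t))\subseteq E+[-K\delta',K\delta']$ for all $t$.

Choose $\delta'$ with $K\delta'\le\delta$, where $\delta$ comes from Theorem~\ref{thm:rigid}(b). Then $|q_k(t)-q_k^0|\le\delta'+M|t|$ for all $k$. By Theorem~\ref{thm:tori}(b), at each fixed time $N(J)/|J|\to|E|/2\pi$ as $|J|\to\infty$. Now apply Theorem~\ref{thm:rigid}(b).
\end{proof}

\subsection{Example: one gap}

Let $s=1$, and write $y=y_1$. From \eqref{eq:C}, $\det C=1$ and
\[
C_{00}=C_{11}=\sqrt{\frac{y\,(y+\ell_0+\ell_1)}{(y+\ell_0)(y+\ell_1)}}.
\]
Put $\zeta_j=\theta_j+\ell_j(m_jt-q)$. By \eqref{eq:tau} and Theorem~\ref{thm:dyn}, the positions at time $t$ are the solutions $q$ of
\[
\cos\frac{\zeta_0+\zeta_1}2=C_{00}\,\cos\frac{\zeta_0-\zeta_1}2 .
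\]
For integer $\ell_0,\ell_1$, this is the motion on a two-dimensional stratum of \cite{LMRS}. For irrational $\ell_0/\ell_1$, the configuration is never periodic. In both cases, by Theorem~\ref{thm:rigid}(c), these are the only uniformly recurrent configurations with this two-band spectrum and density $(\ell_0+\ell_1)/2\pi$.

\begin{thebibliography}{BKMC}

\bibitem[ABW]{ABW} A.~G. Abanov, E. Bettelheim, P. Wiegmann, \emph{Integrable hydrodynamics of Calogero--Sutherland model: bidirectional Benjamin--Ono equation}, J. Phys. A 42 (2009), 135201.

\bibitem[BS]{BS} M.~Sh. Birman, M.~Z. Solomjak, \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, 1987.

\bibitem[BKMC]{BKMC} V.~B. Bulchandani, M. Kulkarni, J.~E. Moore, X. Cao, \emph{Quasiparticle kinetic theory for Calogero models}, arXiv:2107.06157.

\bibitem[CJRX]{CJRX} Z. Chen, K. Jiang, N. Reshetikhin, H. Xiao, \emph{Superintegrability of stratified symplectic spaces}, arXiv:2609.01953.

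\bibitem[FA]{FA10} L. Feh\'er, V. Ayadi, \emph{Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic reduction}, J. Math. Phys. 51 (2010), 103511.

\bibitem[IP]{IP} B. Ingimarson, R.~L. Pego, \emph{On long waves and solitons in particle lattices with forces of infinite range}, arXiv:2310.02271.

\bibitem[KKS]{KKS} D. Kazhdan, B. Kostant, S. Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31 (1978), 481--507.

\bibitem[Kr]{Kr10} H. Kr\"uger, \emph{Probabilistic averages of Jacobi operators}, Comm. Math. Phys. 295 (2010), 853--875.

\bibitem[KS]{KS} P. Kurasov, P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020), 083501.

\bibitem[LMRS]{LMRS} A. Liashyk, G. Ma, N. Reshetikhin, I. Sechin, \emph{Low-dimensional tori in Calogero--Moser--Sutherland systems}, arXiv preprint, 2025.

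\bibitem[MZ]{MZ} G. Ma, J. Zhang, \emph{Stratified superintegrability of spin Calogero--Moser--Sutherland systems}, arXiv:2611.01002.

\bibitem[MV]{MV} H.~L. Montgomery, R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem[Mo]{Mo75} J. Moser, \emph{Three integrable Hamiltonian systems connected with isospectral deformations}, Adv. Math. 16 (1975), 197--220.

\bibitem[OP]{OP} M.~A. Olshanetsky, A.~M. Perelomov, \emph{Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. 71 (1981), 313--400.

\bibitem[Po]{Po95} A.~P. Polychronakos, \emph{Waves and solitons in the continuum limit of the Calogero--Sutherland model}, Phys. Rev. Lett. 74 (1995), 5153.

\bibitem[Ru]{Ru95} S.~N.~M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems III. Sutherland type systems and their duals}, Publ. RIMS 31 (1995), 247--353.

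\bibitem[Si]{Si05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem[Sp]{Sp24} H. Spohn, \emph{Hydrodynamic Scales of Integrable Many-Body Systems}, World Scientific, 2024.

\end{thebibliography}

\end{document}
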